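\documentclass[aps,prc,11pt,tightenlines,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{$\eta'$ nucleus optical potential from free-space data and limits
on the two-nucleon decay of $\eta'$ bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the one-nucleon term and the $\eta'NN\to NN$ absorptive term of
the $\eta'$-nucleus optical potential from free-space data. The latter has
so far been taken from a meson exchange model, in which it ranges from
0.05 to 10 MeV. For independent nucleon pairs we derive a sum rule that
expresses it as a positively weighted integral of the $NN\to NN\eta'$
total cross sections. The $pp$ data and a generous extrapolation of the
$pn$ upper limits give $|W_{NN}|\lesssim0.2$ MeV at saturation density,
whatever the $\eta'N$ scattering length. A quasi-deuteron evaluation,
which needs no such extrapolation, confirms this limit. We also prove a
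bound on the two-nucleon width of the lowest $\eta'$ oscillator state in
$^{11}$C that holds for any momentum dependence of the absorption
amplitude. In the one-nucleon term, Pauli blocking with full nucleon recoil
and coupled channels roughly doubles the ratio of attraction to absorption
found in the latest calculation. The resulting $NN$ branching ratio is
below 3\%, whereas about 50\% is assumed in the analysis of the recent
$^{12}$C$(p,dp)$ signal.
\end{abstract}
\maketitle

\section{Introduction}

Nuclear bound states of the $\eta'$ would show how the mass generated by
the $U_A(1)$ anomaly responds to the medium \cite{review}. The reaction
$pp\to pp\eta'$ gives for the $\eta'N$ scattering length
${\rm Re}\,a=0\pm0.43$ fm and ${\rm Im}\,a=0.37^{+0.40}_{-0.16}$ fm
\cite{cosy}, and photoproduction on the proton gives $|a|\simeq0.4$ fm
\cite{anisovich}. Photoproduction on nuclei leads to a potential with real
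part $-(44\pm16\pm15)$ MeV and imaginary part $-(13\pm3\pm3)$ MeV
\cite{elsa}. The WASA-FRS experiment has reported structures in the
$^{12}$C$(p,dp)$ spectrum which suggest a depth of 61 MeV, with a local
significance of $3.5\sigma$ and a global one of $2.1\sigma$ \cite{wasa}.
That experiment tags a fast proton from $\eta'NN\to NN$ \cite{ikeno}, so
its signal is proportional to the rate of this process.

The rate was calculated by Nagahiro, Hirenzaki, Oset and Ramos \cite{nhor},
who added to the $t\rho$ potential a second order term built from $\eta$
and $\eta'$ exchange. Its imaginary part grows from 0.05 to 10.35 MeV as
the free parameter of their model takes $|a|$ from 0.075 to 1 fm. At
$|a|=0.5$ fm it is 2.54 MeV, nearly half of the total absorption, and
Ref.~\cite{wasa} adopts this branching ratio. The latest potential built
from the empirical scattering length is that of Friedman and Gal \cite{fg}.
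It has a Pauli correction in the real part and no two-nucleon term, and it
comes out weakly attractive and strongly absorptive.

Here we improve both terms. The main result concerns two-nucleon
absorption, for which we replace the exchange model by measured production
cross sections. The use of detailed balance for this purpose goes back to
Brueckner, Serber and Watson for pions \cite{bsw}. The closest earlier work
is that of Kulpa, Wycech and Green on the $\eta$ \cite{kulpa}, who used
cross sections at a chosen excess energy and corrected them for the final
state interaction. We show that the average over the Fermi sea can be
done exactly in terms of the excitation function, so that no model of that
interaction is needed, and we derive a companion inequality for a finite
nucleus. To our knowledge these two relations and the limits they give for
the $\eta'$ are new.

For the one-nucleon term we use the Pauli blocked ladder, a known tool for
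$\eta$ mesons in nuclei \cite{inoue} and for impurities in Fermi gases
\cite{polaron}. Our contribution there is to show that it changes the
potential of Ref.~\cite{fg} substantially.

\section{Formalism}

Let $m$ and $M$ be the $\eta'$ and nucleon masses, $\mu=mM/(m+M)$ and
$\mu_3=2Mm/(2M+m)$. For an $\eta'$ at rest in symmetric matter of density
$\rho=2k_F^3/3\pi^2$ we write
\begin{equation}
V_{\rm opt}=V_{1N}+iW_{NN},\qquad W_{NN}=-\Gamma_{NN}/2,
\end{equation}
where $\Gamma_{NN}$ is the rate of $\eta'NN\to NN$. The dispersive partner
of $W_{NN}$, about $-1$ MeV in Ref.~\cite{nhor} for $|a|\simeq0.4$ fm, is
not determined by our method and is omitted.

We begin with $V_{1N}$. The free elastic amplitude is $t=-2\pi f/\mu$ with
$f^{-1}=a^{-1}-ik$. As in Refs.~\cite{nhor,fg}, $a$ is kept at its
threshold value. For a short range $s$-wave interaction the coupled channel
equation is algebraic, $T^{-1}=V^{-1}-G$, with a diagonal matrix of loops
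$G$. Constant mean fields shift the initial and intermediate $\eta'N$
energies equally and drop out. We keep Pauli blocking only in the $\eta'N$
loop, since the open inelastic channels contain a hyperon or a fast
nucleon. For a struck nucleon of momentum $\vec p$ that loop changes by
\begin{equation}
\delta G=\int_{p'<k_F}\frac{d^3p'}{(2\pi)^3}
\left[\frac{p'^2-p^2}{2M}+\frac{(\vec p-\vec p\,')^2}{2m}-i0\right]^{-1}.
\label{dG}
\end{equation}
This change of $G$ has rank one, so the amplitude from $\eta'N$ to any
channel $j$ becomes
\begin{equation}
\tilde t_j=\frac{t_j}{1-t\,\delta G}.
\label{tj}
\end{equation}
The inelastic amplitudes are thus modified although their final states are
not blocked, because the elastic rescattering that precedes the conversion
is blocked.

A nucleon cannot gain energy from a meson at rest. The whole on-shell
sphere therefore lies inside the Fermi sea, and
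${\rm Im}\,\delta G=\mu k/2\pi$ cancels the term $-ik$. With
$\kappa=(2\pi/\mu)\,{\rm Re}\,\delta G$ and brackets denoting the average
over $p<k_F$,
\begin{equation}
V_{1N}=-\frac{2\pi\rho}{\mu}
\left\langle\frac{1}{a^{-1}+\kappa(p)}\right\rangle .
\label{ladder}
\end{equation}
Since $m/M=1.02$, we evaluate $\kappa$ at $m=M$. The square bracket in
Eq.~(\ref{dG}) is then $(p'^2-\vec p\cdot\vec p\,')/M$, and with $x=p/k_F$
\begin{equation}
\kappa(p)=\frac{1}{\pi p}\int_0^{k_F}dp'\,p'
\ln\left|\frac{p'+p}{p'-p}\right|
=\frac{k_F}{\pi}\left[1+\frac{1-x^2}{2x}\ln\frac{1+x}{1-x}\right].
\end{equation}
This function lies between $k_F/\pi$ and $2k_F/\pi$, and its average is
$\bar\kappa=3k_F/2\pi$. Replacing $\kappa$ by $\bar\kappa$ gives
\begin{equation}
V_{1N}=-\frac{2\pi\rho}{\mu}\,
\frac{{\rm Re}\,a+\bar\kappa|a|^2+i\,{\rm Im}\,a}{|1+\bar\kappa a|^2}.
\label{V1}
\end{equation}
The ratio of Eq.~(\ref{ladder}) to Eq.~(\ref{V1}) is exactly
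$1+\langle(\kappa-\bar\kappa)^2/[(a^{-1}+\kappa)(a^{-1}+\bar\kappa)]\rangle$.
For ${\rm Re}\,a\ge0$ it differs from unity by at most $(k_F|a|/2\pi)^2$,
which is 1\% for $|a|=0.47$ fm.

For comparison, the nuclear matter limit of the potential of Ref.~\cite{fg}
is
\begin{equation}
V_{\rm FG}=-\frac{2\pi\rho}{\mu}\left[
\frac{{\rm Re}\,a}{1+(1+m/M)\,\bar\kappa\,{\rm Re}\,a}
+i\,{\rm Im}\,a\right].
\label{VFG}
\end{equation}
The coefficient $(1+m/M)\bar\kappa$ is what Eq.~(\ref{dG}) gives when the
nucleon recoil energy $(p'^2-p^2)/2M$ is dropped, as in the fixed scatterer
approach \cite{wrw}. This is justified for $m\ll M$, but for the $\eta'$ it
doubles the coefficient. Equation~(\ref{VFG}) also omits the effect of
Eq.~(\ref{tj}) on absorption. Both differences appear at order $a^2$, where
the ladder is exact for a free Fermi gas.

We now turn to two-nucleon absorption. For nucleons of momenta
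$\vec p_1,\vec p_2$ and a meson of momentum $\vec p_{\eta'}$, define
\begin{equation}
\vec k=\frac{\vec p_1-\vec p_2}{2},\qquad
\vec q=\frac{2M\vec p_{\eta'}-m(\vec p_1+\vec p_2)}{2M+m},\qquad
E_{kq}=\frac{k^2}{M}+\frac{q^2}{2\mu_3}.
\end{equation}
Let ${\cal T}$ be the antisymmetrized free amplitude for $\eta'NN\to NN$
between plane waves of unit density. It contains all mechanisms and all
initial and final state interactions. Let $p_0$ and $v_0$ be the c.m.\
momentum and relative velocity of the two fast nucleons. Summed over the 16
spin-isospin states of each pair, the rate constant is
\begin{equation}
K(\vec k,\vec q\,)=\frac{p_0^2}{8\pi^2v_0}\int d\Omega\sum|{\cal T}|^2,
\label{K}
\end{equation}
which includes a factor $1/2$ for identical final nucleons.

By time reversal the same $\sum|{\cal T}|^2$ governs $NN\to NN\eta'$ at
excess energy $Q$. With isospin symmetry, the production cross sections of
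the 16 initial states add up to
$4(\sigma_{pp}+\sigma_{nn}+2\sigma_{pn})=8\sigma$, where
\begin{equation}
\sigma(Q)=\sigma_{pp\to pp\eta'}(Q)+\sigma_{pn\to pn\eta'}(Q).
\end{equation}
Again with a factor $1/2$ in the final state,
\begin{equation}
8\sigma v_0=\pi\int\frac{d^3k\,d^3q}{(2\pi)^6}\,\delta(Q-E_{kq})
\int\frac{d\Omega}{4\pi}\sum|{\cal T}|^2 .
\end{equation}
Eliminating ${\cal T}$ with Eq.~(\ref{K}) yields
\begin{equation}
\int\frac{d^3k\,d^3q}{(2\pi)^6}\,\delta(Q-E_{kq})\,K(\vec k,\vec q\,)
=\frac{4p_0^2}{\pi^2}\,\sigma(Q).
\label{db}
\end{equation}

Our many-body assumption is that pairs absorb independently. More
precisely, the rate operator is a sum over pairs of a non-negative,
Galilean invariant three-body operator $\hat\gamma$, whose plane wave
diagonal elements are the free rates. This neglects medium corrections to
the rescattering within the three-body cluster, and it neglects binding
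energies against the 958 MeV released. It is the approximation used by
Levinger for photoabsorption \cite{levinger}, and we test it in
Sec.~\ref{results}.

In nuclear matter we also take $K$ to be independent of $\vec q$, leaving
its dependence on $k$ arbitrary. The $pp$ data support this: they are
consistent with isotropic $\eta'$ emission and are described by phase space
with the $pp$ interaction alone \cite{khoukaz}. The integral over
$\vec p_1+\vec p_2$ is then the overlap volume of two Fermi spheres, and
\begin{equation}
\Gamma_{NN}=\frac12\int_{p_1,p_2<k_F}\frac{d^3p_1d^3p_2}{(2\pi)^6}K(k)
=\rho\int_{k<k_F}\frac{d^3k}{(2\pi)^3}\,g(k^2/k_F^2)\,K(k),
\label{gas}
\end{equation}
with $g(u)=1-\frac32u^{1/2}+\frac12u^{3/2}$. Integrating Eq.~(\ref{db})
over $\vec q$, and setting $Q=yQ_F$ with $Q_F=k_F^2/M$, we get
\begin{equation}
\int_{k^2<yk_F^2}\frac{d^3k}{(2\pi)^3}\sqrt{y-k^2/k_F^2}\;K(k)
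=\frac{16\,p_0^2\,\sigma(yQ_F)}{(2\mu_3)^{3/2}Q_F^{1/2}}.
\label{abel}
\end{equation}

The unknown function $K$ can be eliminated by writing $g$ as a
superposition of the square roots in Eq.~(\ref{abel}). Since
$g(1)=g'(1)=0$, we have $g(u)=\int_u^1(z-u)g''(z)\,dz$, with
$g''(z)=\frac38(z^{-3/2}+z^{-1/2})$. We insert
\begin{equation}
z-u=\frac2\pi\int_u^zdy\,\sqrt{\frac{y-u}{z-y}}
\end{equation}
and exchange the integrals, the integrand being positive. This gives
$g(u)=\int_u^1dy\,w(y)\sqrt{y-u}$, where
\begin{equation}
w(y)=\frac2\pi\int_y^1\frac{g''(z)\,dz}{\sqrt{z-y}}
=\frac{3}{2\pi}\left[\frac{\sqrt{1-y}}{y}
+{\rm artanh}\sqrt{1-y}\right].
\label{w}
\end{equation}
Equations (\ref{gas}) and (\ref{abel}) now combine into the sum rule
\begin{equation}
W_{NN}=-\frac{8\rho}{(2\mu_3)^{3/2}Q_F^{1/2}}
\int_0^1dy\,w(y)\,p_0^2\,\sigma(yQ_F).
\label{sumrule}
\end{equation}
It includes all $NN$ partial waves and involves only total cross sections
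at $Q<Q_F$. Because $w\ge0$, an upper limit on $\sigma$ is an upper limit
on $|W_{NN}|$.

The first form in Eq.~(\ref{w}) gives the moments
$\int_0^1y^nw\,dy=\frac{3}{4\pi}B(n+1,\frac12)[\frac1n+\frac1{n+1}]$, where
$B$ is the beta function. They equal $3/2\pi$ for $n=1$ and $2/3\pi$ for
$n=2$. For $\sigma=c_1Q+c_2Q^2$ and constant $p_0$ the sum rule therefore
reads
\begin{equation}
W_{NN}=-\frac{8\pi\rho^2p_0^2}{(2M\mu_3)^{3/2}}
\left[c_2+\frac{9c_1}{4Q_F}\right].
\label{closed}
\end{equation}
Only the pure phase space term scales as $\rho^2$. The linear term, which
reflects the strong low energy $NN$ interaction, scales as $\rho^{4/3}$.

In a finite nucleus we can dispense with both the local density
approximation and the assumption on $\vec q$. Take the nucleons and the
$\eta'$ in oscillator orbits of a common frequency $\omega$, with the
$\eta'$ in the $0s$ state. For $^{11}$C we fill the $0s$ shell and average
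over the configurations of seven nucleons in the twelve $0p$ states. Pair
states of type $ss$, $sp$ and $pp$ are then occupied with probabilities 1,
$\nu_1=7/12$ and $\nu_2=7/22$. The width is
$\Gamma_{NN}={\rm Tr}(\hat n\hat\gamma)$, where $\hat n$ is the density
operator of the $\eta'NN$ clusters, traced over their centre of mass.

Let $F=\exp(-E_{kq}/\omega)$ act by multiplication in momentum space, and
suppose that $F^{-1/2}\hat nF^{-1/2}\le C$. Then $\hat n\le CF$, and
$\hat\gamma\ge0$ implies $\Gamma_{NN}\le C\,{\rm Tr}(F\hat\gamma)$. This
trace runs over antisymmetric pair states and involves only diagonal
elements of $\hat\gamma$. It equals $\frac12\int d^3k\,d^3q\,FK/(2\pi)^6$,
so Eq.~(\ref{db}) gives
\begin{equation}
\Gamma_{NN}\le\frac{2C}{\pi^2}\int_0^\infty dQ\,
e^{-Q/\omega}\,p_0^2\,\sigma(Q).
\label{bound}
\end{equation}

It remains to find $C$. Let $b_i^\dagger$, $B_i^\dagger$, $d_i^\dagger$ and
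$D_i^\dagger$ create quanta of the $NN$ relative motion, the $NN$ centre of
mass, the meson-pair relative motion and the cluster centre of mass. With a
suitable choice of sign,
\begin{equation}
B_i^\dagger=\sqrt\tau\,d_i^\dagger+\sqrt s\,D_i^\dagger,\qquad
\tau=1-s=\frac{m}{2M+m}=0.338 .
\end{equation}
The spatially symmetric pair states are created by $1$, by $B_i^\dagger$,
and by $\frac12S_{ij}(B_i^\dagger B_j^\dagger-b_i^\dagger b_j^\dagger)$ for
six orthonormal symmetric matrices $S$. The antisymmetric ones are created
by $b_i^\dagger$ and $(b^\dagger\times B^\dagger)_i/\sqrt2$. On tracing over
$D$, each $B$ quantum becomes a $d$ quantum with probability $\tau$ and is
lost with probability $s$. Each pair state has a definite number of quanta,
so no coherence remains between different numbers of intrinsic quanta.
Hence $\hat n$ is the sum of the operators $|\psi\rangle\langle\psi|$ with
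the weights of Table~\ref{blocks}, and is the identity on the allowed
spin-isospin states.

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline\hline
block & operator creating $\psi$ & weight per state &
$\langle\psi|F^{-1}|\psi\rangle$ & product\\ \hline
sym.\ $0^+$ & $1$ & $1+3\nu_1s+3\nu_2s^2$ & 8 & 20.62\\
sym.\ $0^+$ & $(\tau d^{\dagger2}-b^{\dagger2})/\sqrt{12}$ & $\nu_2$ &
$22(1+\tau^2)-12\tau$ & 6.51\\
sym.\ $1^-$ & $d_i^\dagger$ & $\nu_1\tau+2\nu_2\tau s$ & 16 & 5.43\\
sym.\ $2^+$ &
$\frac12S_{ij}(\tau d_i^\dagger d_j^\dagger-b_i^\dagger b_j^\dagger)$ &
$\nu_2$ & $16(1+\tau^2)$ & 5.67\\
antisym.\ $1^-$ & $b_i^\dagger$ & $\nu_1+\nu_2s$ & 16 & 12.70\\
antisym.\ $1^+$ & $(b^\dagger\times d^\dagger)_i/\sqrt2$ & $\nu_2\tau$ &
32 & 3.44\\ \hline
\end{tabular}
\end{center}
\caption{Components of $\hat n$, labelled by $NN$ exchange symmetry and
total orbital $L^P$. In the $2^+$ block $S$ is traceless.}
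\label{blocks}
\end{table}

The operator $F^{-1}$ is a product of two factors $X$, each the exponential
of the kinetic energy of a three-dimensional oscillator divided by
$\omega$. The fourth column follows from the Gaussian integrals
\begin{equation}
\langle0\ell|X|0\ell\rangle=2^{\ell+3/2},\qquad
\langle1s|X|1s\rangle=\tfrac{11}{2}\,2^{3/2},\qquad
\langle0s|X|1s\rangle^2=12 .
\end{equation}
Both $F$ and $\hat n$ conserve $L$, $L_z$, parity and exchange symmetry. In
each such block the largest eigenvalue of $F^{-1/2}\hat nF^{-1/2}$ is at
most the trace. The largest trace is the sum of the first two rows, so
Eq.~(\ref{bound}) holds with
\begin{equation}
C=27.2 .
\end{equation}
Little is lost in this inequality. For a contact operator $\hat\gamma$ only
the $0^+$ states contribute, and Eq.~(\ref{bound}) becomes an equality with
$C$ replaced by $8(1+3\nu_1s+\frac{15}{4}\nu_2s^2)=21.5$.

\section{Results}
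\label{results}

We use $m=957.8$ MeV, $M=938.9$ MeV and $\rho_0=0.17$ fm$^{-3}$. Then
$2\pi\rho_0/\mu=87.7$ MeV/fm, $\bar\kappa=0.65$ fm$^{-1}$, $\mu_3=634$ MeV
and $Q_F=76.7$ MeV.

Table~\ref{one} gives $V_{1N}$ for the four scattering lengths that
Ref.~\cite{fg} selected from the data. The depth increases by 28--57\% and
the absorption decreases by 22--37\%. The last entry agrees within errors
with both parts of the potential measured in Ref.~\cite{elsa}, so the
free-space and nuclear determinations need not be in conflict. The levels
remain broad. For the five potentials solved in Ref.~\cite{fg}, the width
of the lowest state in $^{40}$Ca is 0.80--0.87 times $2|{\rm Im}\,V|$.
Scaling in this way, we estimate about 23 MeV for the last entry, instead
of 36.5 MeV. A real depth of 61 MeV would require $a=1.3$ fm in
Eq.~(\ref{V1}), against 8 fm in Eq.~(\ref{VFG}).

\begin{table}[htb]
\begin{center}
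\begin{tabular}{c||c|c||c|c}
\hline\hline
$a$ [fm] & $-V_{\rm FG}$ [MeV] & Re/Im & $-V_{1N}$ [MeV] & Re/Im\\ \hline
$0.16+0.37i$ & $11.6+32.5i$ & 0.36 & $18.2+25.4i$ & 0.72\\
$0.28+0.37i$ & $18.0+32.5i$ & 0.55 & $25.3+22.3i$ & 1.13\\
$0.25+0.25i$ & $16.5+21.9i$ & 0.75 & $21.1+15.9i$ & 1.32\\
$0.39+0.25i$ & $22.6+21.9i$ & 1.03 & $29.1+13.7i$ & 2.12\\ \hline
\end{tabular}
\end{center}
\caption{One-nucleon potential at $\rho_0$ from Eqs.~(\ref{VFG}) and
(\ref{V1}).}
\label{one}
\end{table}

For the two-nucleon term, $p_0^2$ varies only from 1.13 to 1.24 GeV$^2$
over $0<Q<Q_F$, and we set it to 1.2 GeV$^2$. With cross sections in nb and
$Q$ in MeV, Eq.~(\ref{closed}) becomes
\begin{equation}
|W_{NN}(\rho_0)|=(0.00298\,c_1+0.102\,c_2)\ {\rm MeV}.
\label{num}
\end{equation}

In the intervals $Q=0$--8, 8--16 and 16--24 MeV the mean $pp$ cross
sections are 19.6, 68.7 and 122.7 nb \cite{klaja}. At $Q=26.5$, 32.5 and
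46.6 MeV they are 130, 174 and 315 nb \cite{khoukaz}, and at 144 MeV the
value is about 1.1 $\mu$b \cite{disto}. All of these follow
$\sigma_{pp}=6Q$ to within 30\%. For $pn\to pn\eta'$ the 90\% confidence
upper limits in the same three intervals are 63, 197 and 656 nb, which
correspond to $\sigma_{pn}/\sigma_{pp}<3.2$, 2.9 and 5.3 \cite{klaja}.

Above 24 MeV the $pn$ cross section has to be extrapolated. We adopt the
envelopes
\begin{equation}
\sigma_{pp}\le9Q,\qquad \sigma_{pn}\le9Q+1.3\,Q^2 .
\label{env}
\end{equation}
The second has interval means of 64, 302 and 707 nb, above all three
limits, and continues to rise as fast as three-body phase space. At $Q=50$
MeV it is twelve times the $pp$ cross section. The measured ratio for the
$\eta$ is 6.5 \cite{calen}, and the model predictions for the $\eta'$
collected in Ref.~\cite{klaja} run from 1.5 to 6.5. With $c_1=18$ and
$c_2=1.3$ we obtain
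\begin{equation}
|W_{NN}(\rho)|\le\left[0.054\left(\frac{\rho}{\rho_0}\right)^{4/3}
+0.13\left(\frac{\rho}{\rho_0}\right)^2\right]{\rm MeV},\qquad
|W_{NN}(\rho_0)|\le0.19\ {\rm MeV}.
\label{main}
\end{equation}
Table~\ref{two} shows other choices of input, together with the $pn$ cross
sections that the values of Ref.~\cite{nhor} would require.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|c|c}
\hline\hline
input & $\sigma_{pn}/\sigma_{pp}$ & $|W_{NN}(\rho_0)|$ [MeV]\\ \hline
isospin one pairs only & 0.5 & 0.03\\
ratio near the tightest measured limit & 3 & 0.07\\
ratio measured for the $\eta$ & 6.5 & 0.13\\
envelopes of Eq.~(\ref{env}) & rising with $Q$ & 0.19\\ \hline
Ref.~\cite{nhor}, $|a|=0.3$ fm & 50 required & 0.91\\
Ref.~\cite{nhor}, $|a|=0.5$ fm & 140 required & 2.54\\ \hline
\end{tabular}
\end{center}
\caption{Two-nucleon absorption from Eq.~(\ref{num}). Rows with a constant
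ratio use $\sigma_{pp}=6Q$.}
\label{two}
\end{table}

The limit is dominated by isospin zero pairs, and for these we can check
both the extrapolation and the independent pair approximation. At short
distances and small $k$, the spin triplet scattering wave function is
related to that of the deuteron by
$|\psi_k|^2\simeq2\pi|\psi_d|^2/[\alpha(k^2+\alpha^2)]$, where
$\alpha^2=M\epsilon_d$ and $\epsilon_d=2.22$ MeV \cite{fw}. Write the
density of deuteron-like pairs as $a_2\rho/2$. Summing over the triplet
$pn$ pairs of the Fermi gas, our approximation predicts
\begin{equation}
a_2=\frac{3\pi\rho_0}{4\alpha}
\left\langle\frac{1}{k^2+\alpha^2}\right\rangle\simeq4.7 ,
\end{equation}
where the average, taken with the weight $k^2g(k^2/k_F^2)$, is 2.69 fm$^2$.
Electron scattering gives $a_2\simeq5$ from carbon to gold \cite{fomin}.
The approximation thus reproduces the observed abundance of these pairs.

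We can also use the empirical abundance directly. If
$\sigma(pn\to d\eta')=\lambda\sqrt Q$ near threshold, the same wave
function relation gives for the triplet part of $\sigma_{pn}$ \cite{fw}
\begin{equation}
\sigma_t=\frac{\lambda\sqrt{\epsilon_d}}{4}
\left(\sqrt{1+Q/\epsilon_d}-1\right)^2 .
\end{equation}
This function is convex, so its mean over 8--16 MeV is at least its value
$0.871\lambda$ at 12 MeV. Subtracting the isospin one part $\sigma_{pp}/2$
from the limit of 197 nb leaves 163 nb, whence $\lambda\le187$
nb/MeV$^{1/2}$. Two-body detailed balance at threshold then gives
\begin{equation}
(v\sigma)_{\eta'd\to pn}=\frac{4p_0^2\lambda}{3\mu_3\sqrt{2\mu_3}}
\le12.5\ \mu{\rm b}.
\end{equation}
These pairs contribute $a_2\rho\,(v\sigma)/4$ to $|W_{NN}|$. Even with
$a_2=8$, to allow for the higher density of nuclear matter, this is at most
0.084 MeV. Isospin one pairs add at most 0.040 MeV, from Eq.~(\ref{num})
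with $c_1=13.5$. The sum, 0.12 MeV, uses no $pn$ data above 16 MeV and lies
within Eq.~(\ref{main}).

These limits refer to the physical $NN$ final state. The diagrams of
Ref.~\cite{nhor} do not contain the interaction between the two fast
nucleons, which diverts flux to channels such as $NN\pi$. In
$pp\to pp\eta'$ that interaction is estimated to reduce the cross section
by a factor 0.33 \cite{nakayama}. If we undo this factor for all pairs, the
limit rises to about 0.6 MeV. This is still well below the 1.6 MeV
interpolated from Ref.~\cite{nhor} at $|a|=0.4$ fm.

Equation~(\ref{main}) and Table~\ref{one} put the $NN$ branching ratio in
nuclear matter below 1.5\%. For the $0s$ state in $^{11}$C, the integral in
Eq.~(\ref{bound}) is $p_0^2(c_1\omega^2+2c_2\omega^3)$, and the envelopes
give
\begin{equation}
\Gamma_{NN}\le0.24\ {\rm MeV}\quad(\omega=15.4\ {\rm MeV}),\qquad
\Gamma_{NN}\le0.48\ {\rm MeV}\quad(\omega=20\ {\rm MeV}).
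\end{equation}
The first frequency corresponds to the usual oscillator length of carbon,
1.64 fm. The second represents a more tightly bound meson, and it also
compresses the nucleus. The potential of Ref.~\cite{elsa} gives in carbon a
level spacing of 17 MeV and a total $0s$ width of 18 MeV \cite{fg}. The
branching ratio is then below 3\%, for any momentum dependence of the
absorption amplitude.

This bears directly on the $^{12}$C$(p,dp)$ analysis \cite{wasa}. Its best
fit has a total absorptive strength of 2 MeV, of which 1 MeV is assigned to
$\eta'NN\to NN$. The theoretical spectrum is multiplied by a fitted scale
factor $1.43\pm0.42$, and the closeness of this factor to unity is used in
favour of the solution. Another minimum is disfavoured because its factor
is $13.8\pm4.9$. At fixed total absorption the tagged yield is nearly
proportional to $W_{NN}$. Replacing 1 MeV by Eq.~(\ref{main}) therefore
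raises the factor of the preferred solution to at least $8\pm2$. It would
be $2.5\pm0.7$ if all the rescattered flux discussed above also passed the
proton tag. Moreover, a total absorption of 2 MeV is about seven times
smaller than the lowest value in Table~\ref{one}.

\section{Conclusions}

Within the independent pair approximation, the $\eta'NN\to NN$ part of the
optical potential is fixed by $NN\to NN\eta'$ total cross sections through
the sum rule of Eq.~(\ref{sumrule}). The corresponding width in $^{11}$C is
bounded by Eq.~(\ref{bound}). Present data, extended by the envelopes of
Eq.~(\ref{env}), give $|W_{NN}(\rho_0)|\lesssim0.2$ MeV. This replaces a
model range of 0.05--10 MeV and is thirteen times smaller than the value
from which the branching ratio of about 50\% was inferred. In the
one-nucleon term, recoil and coupled channel Pauli blocking give
$-(29+14i)$ MeV for $a=(0.39+0.25i)$ fm, compatible with nuclear
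photoproduction.

Both terms rest on amplitudes measured at or above threshold. A strong
energy dependence below threshold, for instance from the $N(1895)$, could
change them, and our limits do not cover absorption on three or more
nucleons. We have not recalculated the formation spectra, and we do not
exclude that the structures of Ref.~\cite{wasa} are $\eta'$ bound states.
With the formation cross section assumed there, however, their fitted
strength needs a two-nucleon absorption rate several times our limit.

A measurement of $pn\to pn\eta'$ up to $Q\simeq80$ MeV would turn the limit
into a value. Until then, the data indicate that one-nucleon channels such
as $\eta N$, $\pi N$ and $K\Lambda$ carry far more of the decays of
$\eta'$ nuclei than the $NN$ channel.

\end{document}
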